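# Boolean combinations of the subversion forcing axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai and Switzer proved that their diagram of subcomplete and subproper forcing axioms omits no implication between two single statements. From the same hypothesis, one supercompact cardinal, we prove that every assignment of truth values that respects the arrows of the diagram is realized in a model. In particular, PFA + SCFA does not imply SubPFA. We also settle two questions left open in their paper. The "∞" axioms are equivalent to Jensen's original ones, and SubPFA does not imply the forcing axiom for Namba forcing.

## 1. Introduction

Write SCFA↾ν and SubPFA↾ν for the forcing axioms for posets that are ∞-subcomplete, respectively ∞-subproper, above ν. Theorem 3 justifies dropping the prefix ∞. For $\nu\le 2^{\aleph_0}$ these are the unrestricted axioms SCFA and SubPFA. Write MA⁺ for MA⁺(σ-closed), and N(ℓ) for "$\square_\mu$ fails for all $\mu\ge\ell$".

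Fix cardinals $2^{\aleph_0}=\nu_0<\dots<\nu_n$, put $\ell_i=\nu_i^{\aleph_0}$, and assume $\ell_i<\nu_{i+1}$. The following implications are known. We call them *the diagram*.

- MM → MA⁺ → N(ω₁)
- MM → SubPFA↾ν₀ → ⋯ → SubPFA↾νₙ → PFA → N(ω₁)
- SCFA↾ν₀ → ⋯ → SCFA↾νₙ
- SubPFA↾νᵢ → SCFA↾νᵢ → N(ℓᵢ)
- N(ω₁) → N(ℓ₀) → ⋯ → N(ℓₙ)

### Previous results

For $n=2$ this is Figure 1 of Sakai and Switzer [SS]. Their main theorem says that, relative to a supercompact cardinal, no further implication holds between two single statements. They separate the levels of SubPFA by adding a nonreflecting stationary set, which destroys the corresponding level of SCFA too. This leaves open whether conjunctions yield more, for instance whether PFA + SCFA implies SubPFA.

König and Yoshinobu [KY2] and Jakob [Ja] obtain large fragments of MM in models where MM fails. More recently, Sakai [S] proved SCFA consistent with $\diamondsuit^+$, and Fuchs and Sakai [FSa] separated fragments of the strong reflection principle from diagonal reflection. To my knowledge, no earlier work separates SubPFA from PFA + SCFA.

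The paper [SS] also leaves two questions open.

- Do the ∞-classes coincide with Jensen's classes up to forcing equivalence, and are their axioms equivalent? Compare [FSw, Question 3.6]. The axioms are still treated separately in [FSa].
- Does SCFA + ¬CH imply the forcing axiom for Namba forcing [SS, Question 1]? Zapletal [Z] showed that the latter axiom can fail under CH.

### New results

**Theorem 1.** Assume MM⁺⁺ and $2^\mu=\mu^+$ for all $\mu\ge\omega_1$. Let Σ be any set of statements of the diagram that is closed under its arrows. There is a cofinality-preserving forcing extension, with no new ω₁-sequences of ordinals, in which the statements in Σ hold and all the others fail.

The hypothesis is consistent relative to a supercompact cardinal: force as in [FMS] over a model of GCH. The main theorem of [SS] is the case in which Σ is generated by a single statement.

The main step is to place the thresholds of the two hierarchies independently. Let $\mathcal P_\mu$ be the class of posets preserving all stationary subsets of $[\mu]^\omega$. Let $\mathcal C_\mu$ consist of the members of $\mathcal P_\mu$ that add no function $\omega\to\mu$.

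**Theorem 2.** Assume MM⁺⁺. Let $\omega_1\le\kappa\le\lambda$ be cardinals with $\lambda\ge\omega_2$. There is a σ-closed $\aleph_3$-c.c. poset that adds no ω₁-sequences of ordinals and forces the following, for all infinite cardinals ν.

1. FA⁺⁺$(\mathcal P_\lambda\cup\mathcal C_\kappa)$ holds, hence so does PFA⁺⁺, but MM fails.
2. SCFA↾ν holds if and only if $\nu^{\aleph_0}\ge\kappa$.
3. SubPFA↾ν holds if and only if $\nu^{\aleph_0}\ge\lambda$.

For example, take $\kappa=\omega_1$. Then any prescribed level of SubPFA can fail while PFA⁺⁺ holds and MM⁺⁺ holds for all stationary set preserving posets that add no reals.

**Theorem 3 (ZFC).** Let $\mathbb Q$ be ∞-subcomplete (∞-subproper) above ν. For every sufficiently large strong limit cardinal ε, the lottery sum of ε copies of $\mathbb Q$ is subcomplete (subproper) above ν in Jensen's sense. Hence the two classes give the same generic extensions, and their forcing axioms are equivalent.

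**Theorem 4.** Assume MM⁺⁺. There is a forcing extension in which $2^{\aleph_0}=\aleph_2$ and SubPFA⁺⁺ hold, but the forcing axiom for Namba forcing fails.

We do not decide whether SCFA is consistent with $2^{\aleph_0}>\aleph_2$.

## 2. Preliminaries

SSP means "preserving stationary subsets of ω₁", and $S^\lambda_\omega=\{\xi<\lambda:\operatorname{cf}\xi=\omega\}$. The axiom FA($\mathbb Q$) provides a filter meeting any $\aleph_1$ given dense sets. In FA⁺⁺($\mathbb Q$), the filter must also interpret $\aleph_1$ given names for stationary subsets of ω₁ as stationary sets.

### The forcing classes

As in [J, FSa], $L^A_\tau$ is the structure $\langle L_\tau[A],\in,A\cap L_\tau[A]\rangle$. Elementarity and ZFC⁻ (with Collection) refer to the predicate as well.

Such a structure $\bar N$ is *full* if some $L_\gamma(\bar N)$, built over the structure, satisfies ZFC⁻ and $\bar N$ is *regular* in it. Regularity means that every function in $L_\gamma(\bar N)$ from an element of $\bar N$ into $\bar N$ has its range in $\bar N$.

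A *θ-frame* is an elementary embedding $\sigma:\bar N\prec N=L^A_\tau\models\mathrm{ZFC}^-$, where $H_\theta\subseteq N$, $\theta\in\operatorname{ran}\sigma$, and $\bar N$ is countable, transitive and full. Bars denote preimages under σ.

A poset $\mathbb Q$ is *∞-subcomplete above ν* if the following holds for all sufficiently large cardinals θ. Given a θ-frame with $\mathbb Q,\nu,s\in\operatorname{ran}\sigma$, and a $\bar{\mathbb Q}$-generic $\bar G$ over $\bar N$, some $q\in\mathbb Q$ forces that there is $\sigma':\bar N\prec N$ such that

- σ′ agrees with σ on $\bar\nu\cup\{\bar s,\bar{\mathbb Q},\bar\nu,\bar\theta\}$, and
- $\sigma'[\bar G]\subseteq\dot G$.

For *∞-subproper above ν*, one is given $p\in\mathbb Q\cap\operatorname{ran}\sigma$ instead of $\bar G$. One requires $q\le p$ and $\sigma'(\bar p)=p$, and the second clause becomes "$\sigma'^{-1}[\dot G]$ is generic over $\bar N$".

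Jensen's original notions add the *hull condition*
$$\mathrm{Hull}^N(d\cup\operatorname{ran}\sigma')=\mathrm{Hull}^N(d\cup\operatorname{ran}\sigma),$$
where $d$ is the least size of a dense subset of $\mathbb Q$.

We use three standard remarks.

**(R1)** Forcing axioms are invariant under isomorphism. When applying one, we may rename the conditions so that finitely many given parameters are definable from the poset, and hence lie in $\operatorname{ran}\sigma$.

**(R2)** There are frames whose range contains given parameters and meets μ in a member of a given stationary subset of $[\mu]^\omega$. Take τ regular and $A$ a bounded subset of τ coding $H_\theta$, and collapse a suitable countable elementary submodel of $L_{\tau^+}[A]$.

**(R3)** Put $\mu=\nu^{\aleph_0}$. If $s$ codes a bijection ${}^\omega\nu\to\mu$, then σ′ agrees with σ on all of $\bar\mu$.

The classes $\mathcal P_\mu$ and $\mathcal C_\mu$, for $\mu\ge\omega_1$, consist of SSP posets and shrink as μ grows. They are closed under two-step iteration and under restriction below a condition. They contain all proper, respectively all σ-closed, posets.

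**Lemma 2.1.** Let $\mu=\nu^{\aleph_0}$. Posets that are ∞-subproper above ν lie in $\mathcal P_\mu$. Posets that are ∞-subcomplete above ν lie in $\mathcal C_\mu$.

*Proof.* Let $\mathcal E\subseteq[\mu]^\omega$ be stationary and let $p\Vdash\dot f:\mu^{<\omega}\to\mu$. Take a frame with $x=\mu\cap\operatorname{ran}\sigma\in\mathcal E$, and let $s$ code $p$, $\dot f$ and a bijection as in (R3). In the subcomplete case choose $\bar G\ni\bar p$.

In either case we obtain a generic $G\ni p$ and an embedding σ′ that agrees with σ on $\bar\mu$ and lifts to $\bar N[\bar G]\prec N[G]$. The function $f=\dot f^G$ is in the range of the lift, so $x$ is closed under $f$.

In the subcomplete case, $f\restriction x^{<\omega}$ is computed from σ and $\bar G$, so it lies in $V$. Since $\omega\subseteq x$, no function $\omega\to\mu$ is added. ∎

**Fact 2.2** (Fuchs [F, Lemma 3.5], after Jensen). Let $\rho>\nu^{\aleph_0}$ be regular and θ sufficiently large. Let σ be a θ-frame with $\rho,\nu,s\in\operatorname{ran}\sigma$. For an ω-club of $\alpha<\rho$ there is $\sigma':\bar N\prec N$ in $V$ that agrees with σ on $\bar\nu\cup\{\bar s,\bar\nu,\bar\rho\}$ and satisfies $\sup\sigma'[\bar\rho]=\alpha$.

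### Preserving forcing axioms

A *generic pair* for $\mathbb R$ is a pair $(X,g)$ such that:

- $X\prec H_\chi$ for a large regular χ, $|X|=\aleph_1$, and $\omega_1\cup\{\mathbb R\}\subseteq X$;
- $g$ is a filter on $\mathbb R\cap X$ meeting every dense set that belongs to $X$.

We always assume that $X$ contains the objects under discussion. The pair is *correct* if, for each name $\dot E\in X$ for a subset of ω₁, the set $\dot E^g$ is stationary exactly when a member of $g$ forces $\dot E$ to be stationary.

It is standard that FA($\mathbb R$) yields generic pairs with any prescribed parameter in $X$, and that FA⁺⁺($\mathbb R$) yields correct ones. See the proof of [W, Theorem 2.53], and [C].

The next lemma is the usual master condition argument; compare [B, C].

**Lemma 2.3.** Let $\mathbb S$ be σ-closed and $\mathbb R=\mathbb S*\dot{\mathbb Q}*\dot{\mathbb T}$. Suppose FA⁺⁺ holds for $\mathbb R$ below every condition. Suppose also that, for every correct pair $(X,g)$, the set $g_0$ of first coordinates of members of $g$ has a lower bound in $\mathbb S$.

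Then $\mathbb S$ adds no ω₁-sequences of ordinals and forces FA($\dot{\mathbb Q}$). If $\dot{\mathbb T}$ is forced to be SSP, then $\mathbb S$ forces FA⁺⁺($\dot{\mathbb Q}$).

*Proof.* Given $p\in\mathbb S$, take a correct pair with $p\in g_0$, and a lower bound $p^*$ of $g_0$. Then $p^*$ decides every name in $X$ for an ω₁-sequence of ordinals.

Suppose $X$ contains names $\dot D_i$ ($i<\omega_1$) for dense subsets of $\dot{\mathbb Q}$. If $G\ni p^*$ is generic, the second coordinates of members of $g$, interpreted by $G$, generate a filter $F$ meeting every $D_i$.

Suppose $\dot{\mathbb T}$ is forced to be SSP and $\dot E\in X$ is an $\mathbb S*\dot{\mathbb Q}$-name for a stationary subset of ω₁. Then $\dot E^g$ is stationary in $V$, and so in $V[G]$. It is contained in the interpretation of $\dot E$ by $F$. ∎

## 3. Proof of Theorem 2

Assume MM⁺⁺, so that $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$. As in [FMS] and [SS, §5], we code sets by patterns of stationary reflection. We shall force that every pattern realized inside an elementary submodel of size $\aleph_1$ is an element of that submodel. This obstructs posets that first add a new set and then code it.

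### Traces

Fix disjoint sets $S_i\subseteq S^\lambda_\omega$ ($i<\omega_1$) such that each $S_i\cap\rho$ is stationary in every successor cardinal $\rho\in[\omega_2,\lambda]$. For $\beta\le\lambda$ of uncountable cofinality put
$$\operatorname{tr}(\beta)=\begin{cases}\{i<\omega_1:S_i\cap\beta\text{ is stationary in }\beta\}&\text{if }\beta\le\kappa,\\ \{i<\omega:S_i\cap\beta\text{ is stationary in }\beta\}&\text{if }\beta>\kappa.\end{cases}$$
For $s\subseteq\lambda$ put
$$\operatorname{Tr}(s)=\{\operatorname{tr}(\beta):\operatorname{cf}\beta=\omega_1\text{ and }s\text{ contains a club of }\beta\}.$$
Enumerate the subsets of ω₁ as $\langle a_\gamma:\gamma<\omega_2\rangle$, and let $\mathcal A_\delta=\{a_\gamma:\gamma<\delta\}$.

For each $\eta\in S^\lambda_\omega$ fix an increasing cofinal sequence $\langle\eta_m:m<\omega\rangle$. Regard λ as a structure with unary relations κ and $S_i$, and binary relations $<$ and
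$$L_m=\{(\xi,\eta):\eta\in S^\lambda_\omega,\ \eta_m\le\xi<\eta\}.$$
Subsets of λ carry the induced structure. An *embedding* is an isomorphism onto a substructure. There are at most $\aleph_2$ isomorphism types of subsets of size at most $\aleph_1$. Fix a set $\mathcal R$ of representatives.

**Lemma 3.1.** If $s$ embeds into $s'$, then $\operatorname{Tr}(s)\subseteq\operatorname{Tr}(s')$.

*Proof.* Let π be the embedding and let $e:\omega_1\to s$ be increasing and continuous. Continuity at a limit $j$ says that for every $m$ there is $i<j$ with $L_m(e(i),e(j))$. So $\pi\circ e$ is increasing and continuous too.

The value $\operatorname{tr}(\sup\operatorname{ran}e)$ is determined by the sets $e^{-1}[S_i]$ and by whether $\operatorname{ran}e\subseteq\kappa$. These data are the same for $\pi\circ e$. ∎

### The poset

The poset $\mathbb P$ resembles the usual forcing for adding a Kurepa family. A condition is $p=(\alpha,s,\langle R_\delta,\pi_\delta:\delta<\alpha\rangle)$, where:

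1. $\alpha<\omega_2$ and $s\in[\lambda]^{\le\aleph_1}$;
2. $\operatorname{tr}(\beta)\in\mathcal A_\alpha$ for every limit point β of $s$ of cofinality ω₁;
3. $R_\delta\in\mathcal R$ and $\operatorname{Tr}(R_\delta)\subseteq\mathcal A_\delta$;
4. $\pi_\delta$ is a partial function from $s$ to $R_\delta$.

Put $q\le p$ if $\alpha^q\ge\alpha^p$, $s^q\supseteq s^p$, and:

- for $\delta<\alpha^p$, we have $R^q_\delta=R^p_\delta$ and $\pi^q_\delta\supseteq\pi^p_\delta$;
- for $\alpha^p\le\delta<\alpha^q$, the map $\pi^q_\delta\restriction s^p$ embeds all of $s^p$ into $R^q_\delta$.

**Lemma 3.2.** Let $h\subseteq\mathbb P$ be directed and of size at most $\aleph_1$. Put $\alpha=\sup_{p\in h}\alpha^p$ and $s=\bigcup_{p\in h}s^p$, and suppose $\operatorname{Tr}(s)\subseteq\mathcal A_\alpha$. Then for every $s'\in[\lambda]^{\le\aleph_1}$ containing $s$, and all large $\alpha'<\omega_2$, the set $h$ has a lower bound $q$ with $s^q=s'$ and $\alpha^q=\alpha'$.

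*Proof.* At levels $\delta<\alpha$, take the common $R_\delta$ and the union of the maps $\pi^p_\delta$. At levels $\delta\in[\alpha,\alpha')$, let $\pi_\delta$ be an isomorphism from $s$ onto its representative $R_\delta$. Clause 3 holds by Lemma 3.1. Clause 2 holds for large α′ because $s'$ has at most $\aleph_1$ limit points. By directedness, the result extends every member of $h$. ∎

Taking $h=\{p\}$, we see that both $\alpha^p$ and $s^p$ can be enlarged at will.

The lemma also shows that $\mathbb P$ is σ-closed. Indeed, a limit point of cofinality ω₁ of a countable union is a limit point of one of its terms.

Finally, $\mathbb P$ is $\aleph_3$-c.c. Since $\aleph_2^{\aleph_1}=\aleph_2$, the Δ-system lemma applies. Among any $\aleph_3$ conditions it gives two with the same α and the same $\langle R_\delta\rangle$, whose maps agree on the intersection of their sets $s$. Their coordinatewise union is a common extension.

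### The axioms that survive

**Lemma 3.3.** $\mathbb P$ adds no ω₁-sequences of ordinals and forces FA⁺⁺$(\mathcal P_\lambda\cup\mathcal C_\kappa)$.

*Proof.* Let $\dot{\mathbb Q}$ be forced to lie in $\mathcal P_\lambda$, or forced to lie in $\mathcal C_\kappa$. Then $\mathbb R=\mathbb P*\dot{\mathbb Q}*\mathrm{Col}(\omega_1,\lambda)$ lies in the same class, so it is SSP. Let $(X,g)$ be a correct pair for $\mathbb R$.

For $h=g_0$, density gives $\alpha=X\cap\omega_2$ and $s=X\cap\lambda$ in Lemma 3.2. Every subset of ω₁ in $X$ belongs to $\mathcal A_\alpha$. So by Lemmas 2.3 and 3.2 it suffices to prove
$$\operatorname{Tr}(X\cap\lambda)\subseteq X.$$

Suppose $\operatorname{cf}\beta=\omega_1$ and $X\cap\lambda$ contains a club $C$ of β. Let $\beta'\le\lambda$ be the least ordinal of $X$ that is at least β.

No member of $g$ forces $\operatorname{cf}\beta'=\omega$, since interpreting a cofinal sequence would give $\operatorname{cf}\beta=\omega$. So some $r\in g$ forces that some $\dot e\in X$ is an increasing continuous cofinal map $\omega_1\to\beta'$.

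The map $e=\dot e^g$ is increasing and cofinal in β. By genericity, for limit $j$ the value $e(j)$ is the least ordinal of $X$ that is at least $\sup e[j]$. Hence $e(j)=\sup e[j]$ for the club many $j$ with $\sup e[j]\in C$.

It follows that $S_i\cap\beta$ is stationary if and only if $e^{-1}[S_i]$ is. By correctness, this happens if and only if a member of $g$ forces $S_i\cap\beta'$ to be stationary. Thus $\operatorname{tr}(\beta)=\dot t^g$, where $\dot t\in X$ names $\operatorname{tr}(\beta')$ as computed in $V^{\mathbb R}$.

We claim that $r\Vdash\dot t\in V$. There are two cases.

- Suppose $\mathbb R\in\mathcal P_\lambda$ or $\beta'\le\kappa$. Then $\mathbb R$ preserves stationary subsets of $[\beta']^\omega$. The set $S_i\cap\beta'$ is stationary exactly when $\{x\in[\beta']^\omega:\sup x\in S_i\}$ is. So the trace of β′ does not change.
- Otherwise $\mathbb R\in\mathcal C_\kappa$ and $\beta'>\kappa$. Then $\dot t$ names a subset of ω, and $\mathbb R$ adds no reals.

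Some member of $g$ therefore decides the whole value of $\dot t$. That value lies in $X$. ∎

In particular $\mathbb P$ preserves cofinalities. Let $W$ be a $\mathbb P$-extension of $V$. Lemmas 2.1 and 3.3 give all the positive assertions of Theorem 2.

### The axioms that fail

**Lemma 3.4.** The following hold in $W$, and in every σ-closed extension of $W$ with the same cofinalities and the same ω₁-sequences of ordinals.

- MM fails.
- SubPFA↾ν fails if $\nu^{\aleph_0}<\lambda$.
- SCFA↾ν fails if $\nu^{\aleph_0}<\kappa$.

*Proof.* Work in such a model. The sets $S_i\cap\rho$ are still stationary, and the sets $\operatorname{Tr}(R)$ for $R\in\mathcal R$ are unchanged.

The $\mathbb P$-generic filter gives a sequence $\langle R_\delta,\pi_\delta:\delta<\omega_2\rangle$. For each finite $u\subseteq\lambda$, the map $\pi_\delta$ embeds $u$ into $R_\delta$ for all sufficiently large δ.

Let $Y\prec H_\chi$ have size $\aleph_1$, include ω₁, and contain these objects. Put $\delta=Y\cap\omega_2$. By elementarity, $\pi_\delta$ embeds every finite subset of $Y\cap\lambda$ into $R_\delta$. So it embeds $Y\cap\lambda$, and
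$$\operatorname{Tr}(Y\cap\lambda)\subseteq\operatorname{Tr}(R_\delta)\subseteq\mathcal A_\delta\subseteq Y.\tag{$*$}$$

Let $\rho\in[\omega_2,\lambda]$ be a successor cardinal. Let $I=\omega$; if $\omega_3\le\rho\le\kappa$, we also allow $I=\omega_1$. Partition ω₁ into stationary sets $B_i$ ($i\in I$) with $\min B_i>i$ for $i>0$.

Let $\mathbb C$ add a function $c:I\to2$ by initial segments. After forcing with $\mathbb C$, ρ is still regular and each $S_i\cap\rho$ is still stationary. In that extension, let $\mathbb F$ consist of the increasing continuous maps $e:\gamma+1\to\rho$, for $\gamma<\omega_1$, such that
$$e(j)\in S_{2i+c(i)}\quad\text{whenever }j\in B_i\cap(\gamma+1).$$
Order $\mathbb F$ by extension. This is the usual poset from [FMS]. It is SSP, and it adds a cofinal map $e:\omega_1\to\rho$.

*The axiom FA$(\mathbb C*\dot{\mathbb F})$ fails.* Otherwise take a generic pair $(Y,g)$. The map $e^g$ takes values in $Y\cap S^\lambda_\omega$. Since $Y$ is cofinal in each of these values, $e^g$ is continuous. Hence
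$$\{2i+c^g(i):i\in I\}\in\operatorname{Tr}(Y\cap\lambda).$$
By $(*)$, $c^g\in Y$. But by genericity, $c^g$ differs from every function in $Y$.

Taking $\rho=\omega_2$ and $I=\omega$ shows that MM fails.

Now let $\rho=(\nu^{\aleph_0})^+$. It remains to show that $\mathbb C*\dot{\mathbb F}$ is ∞-subproper above ν if $I=\omega$, and ∞-subcomplete above ν if $I=\omega_1$. Take a frame σ. By (R1) we may assume that its range contains all the parameters. Let $\delta=\omega_1^{\bar N}$, and let $i<\delta$ satisfy $\delta\in B_i$.

- If $I=\omega_1$, we are given a generic $\bar G*\bar H$ over $\bar N$. Put $r=\bigcup\bar G\in\mathbb C$.
- If $I=\omega$, we are given $(r_0,\dot e_0)\in\operatorname{ran}\sigma$. Choose $r\le r_0$ with $i\in\operatorname{dom}r$.

By Fact 2.2, choose σ′ agreeing with σ on $\bar\nu$ and on all the parameters, such that
$$\alpha=\sup\sigma'[\bar\rho]\in S_{2i+r(i)}.$$
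Let $G\ni r$ be $\mathbb C$-generic. If $I=\omega$, put $\bar G=G$, and choose in the extension a generic $\bar H$ over $\bar N[\bar G]$ containing the interpretation of $\sigma^{-1}(\dot e_0)$.

In both cases σ′ is the identity on $\bar{\mathbb C}$, so it lifts to $\bar N[\bar G]\prec N[G]$. The map $\bar e=\bigcup\bar H$ has domain δ and is cofinal in $\bar\rho$. Therefore
$$e^*=(\sigma'\circ\bar e)\cup\{(\delta,\alpha)\}$$
is a condition of $\mathbb F$ below every member of $\sigma'[\bar H]$. So $(r,\dot e^*)$ and σ′ are as required. ∎

This proves Theorem 2.

## 4. Proof of Theorem 1

Let $V$ be as in Theorem 1, and let $W$ be obtained from Theorem 2 with $\kappa\ge\omega_2$. We adjust the remaining statements with three familiar posets.

Recall that MA⁺ makes every stationary subset of $S^{\mu^+}_\omega$, for $\mu\ge\omega_1$, reflect at a point of cofinality ω₁ [FMS]. By contrast, $\square_\mu$ gives every stationary subset of $\mu^+$ a nonreflecting stationary subset. After forcing of size at most μ, every stationary subset of $\mu^+$ contains one from the ground model. Consequently:

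**(†)** Over a model of MA⁺, a σ-closed cardinal-preserving poset of size at most μ forces $\neg\square_\mu$.

**Lemma 4.1 (destroying PFA; compare [KY1]).** Over $W$, some σ-closed poset of size $\aleph_2$ adds no ω₁-sequences, preserves FA⁺⁺$(\mathcal C_\kappa)$, and forces the approachability property at ω₂.

PFA refutes this property [KY1, VW].

*Proof.* Enumerate $[\omega_2]^{\le\omega}$ as $\langle z_\gamma:\gamma<\omega_2\rangle$. Call $\delta<\omega_2$ *approachable* if $\operatorname{cf}\delta\le\omega$, or if δ has a cofinal subset of type ω₁ whose proper initial segments all lie in $\{z_\gamma:\gamma<\delta\}$. Let $\mathbb S$ consist of the closed bounded sets of approachable ordinals, ordered by end-extension. It is σ-closed.

Let $\dot{\mathbb Q}$ name a member of $\mathcal C_\kappa$. Then $\mathbb S*\dot{\mathbb Q}*\mathrm{Col}(\omega_1,\omega_2^W)$ lies in $\mathcal C_\kappa$. It adds a cofinal subset of $\omega_2^W$ of type ω₁ with all proper initial segments in $W$.

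So for any generic pair, $\delta=X\cap\omega_2$ is approachable, and $\bigcup g_0\cup\{\delta\}$ is a lower bound of $g_0$. Apply Lemma 2.3. ∎

**Lemma 4.2 (destroying MA⁺; compare [B, SS]).** Assume $2^{\aleph_1}=\aleph_2$ and FA⁺⁺$(\mathcal C_\kappa)$. Some σ-closed poset of size $\aleph_2$ adds no ω₁-sequences and forces FA$(\mathcal C_\kappa)$, N(ω₁) and ¬MA⁺. If FA⁺⁺$(\mathcal P_\lambda)$ holds, it also forces FA$(\mathcal P_\lambda)$.

*Proof.* Let $\mathbb S$ be the usual poset adding a nonreflecting stationary $S\subseteq S^{\omega_2}_\omega$ by initial segments. It forces ¬MA⁺.

Let $\mu\ge\omega_2$, and let $\dot{\mathbb Q}$ name a member of $\mathcal P_\mu$ or of $\mathcal C_\mu$. After $\mathbb S*\dot{\mathbb Q}$, let $\mathbb T$ consist of the countable closed subsets of the ground model's ω₂ that avoid $S$, ordered by end-extension. We check that $\mathbb S*\dot{\mathbb Q}*\dot{\mathbb T}$ lies in the same class as $\dot{\mathbb Q}$.

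Let $\mathcal E\subseteq[\mu]^\omega$ be stationary in the ground model. Then
$$\mathcal E'=\{x\in\mathcal E:\sup(x\cap\omega_2)\notin S\}$$
is stationary after $\mathbb S$. This is because a generic sequence over a countable model $M$ has a lower bound that keeps $\sup(M\cap\omega_2)$ out of $S$. The set $\mathcal E'$ remains stationary after $\mathbb Q$.

In that extension, if $M$ is a countable elementary submodel with $M\cap\mu\in\mathcal E'$, every $M$-generic sequence in $\mathbb T$ has a lower bound. So $\mathbb T$ preserves the stationarity of $\mathcal E'$ and adds no ω-sequences, as required.

For a generic pair, the club added by $\mathbb T$ is interpreted as a club of $X\cap\omega_2$. It witnesses that $\bigcup g_0$ is a condition. Lemma 2.3 now gives the forcing axioms and the absence of new ω₁-sequences.

By (†), $\square_\mu$ fails in the extension for all $\mu\ge\omega_2$. Suppose a condition forces $\square_{\omega_1}$. Then it forces that $S^{\omega_2}_\omega\setminus S$ has a nonreflecting stationary subset $\dot S'$.

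The poset $\mathbb T$ preserves the stationarity of $S'$ and adds a club of type ω₁. Take a correct pair for $\mathbb S*\dot{\mathbb T}$ below the given condition. Then $\bigcup g_0$ forces that $\dot S'$ reflects at $X\cap\omega_2$, a contradiction. ∎

**Lemma 4.3 (adding a square).** Let μ be a cardinal with $\omega_1\le\mu<\kappa$. Over $W$, some σ-closed cofinality-preserving poset adds no ω₁-sequences and forces $\square_\mu$, N(μ⁺), and SCFA↾ν for all ν with $\nu^{\aleph_0}\ge\kappa$.

*Proof.* Let $\mathbb S$ be the poset for adding a $\square_\mu$-sequence $\langle C_\beta\rangle$ by initial segments, *as computed in $V$*. It has size μ⁺, is σ-closed, and adds no μ-sequences over $V$ [CFM].

Let $\dot{\mathbb T}$ name the threading poset. Its conditions are the countable closed sets $c\subseteq\mu^+$ with $c\cap\beta=C_\beta$ at every limit point β, ordered by end-extension. The pairs $(p,\check c)$ with $\max c=\max\operatorname{dom}p$ form a dense σ-closed subset of $\mathbb S*\dot{\mathbb T}$. These closure properties persist in $W$, where we now work.

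Let $\dot{\mathbb Q}$ name a poset that is ∞-subcomplete above ν, where $\nu^{\aleph_0}\ge\kappa$. Following the argument of [SS, §3], we show that $\mathbb R=\mathbb S*(\dot{\mathbb Q}\times\dot{\mathbb T})$ lies in $\mathcal C_\kappa$.

Let $\mathcal E\subseteq[\kappa]^\omega$ be stationary and let $r\Vdash\dot f:\kappa^{<\omega}\to\kappa$. Take a frame σ with all these objects in its range and $x=\kappa\cap\operatorname{ran}\sigma\in\mathcal E$. Choose a generic $\bar G*(\bar H\times\bar K)\ni\bar r$ over $\bar N$, and a lower bound $(p,\check c)$ of $\sigma[\bar G*\bar K]$.

If $G\ni p$ is generic, σ lifts to a frame $\bar N[\bar G]\prec N[G]$, with the generic filters adjoined to the predicates. Apply the ∞-subcompleteness of $\mathbb Q$ to $\bar H$, using (R3). We obtain $q$ forcing that some σ′ maps $\bar H$ into the generic filter and agrees with σ on $\bar\kappa$ and on the parameters.

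Since $\mu^+\le\kappa$, the maps σ′ and σ also agree on $\bar K$. So below $(q,c)$, the map σ′ lifts to $\bar N[\bar G][\bar H\times\bar K]$, and $r$ is in the generic filter. As in Lemma 2.1, $x$ is closed under $f$ and $f\restriction x^{<\omega}\in W$. Thus $\mathbb R\in\mathcal C_\kappa$.

For a generic pair for $\mathbb R$, the interpreted thread is a club in $\sup(X\cap\mu^+)$ of type at most ω₁, and it coheres with $\bigcup g_0$. Placing it on top gives a lower bound of $g_0$. This bound belongs to $V$, because $W$ has no new ω₁-sequences. So Lemma 2.3 applies.

Cofinalities are preserved if $\mu=\omega_1$, since then $|\mathbb S|=\aleph_2$. If $\mu\ge\omega_2$, view the extension as $(V^{\mathbb S})^{\mathbb P}$. The Δ-system argument shows that $\mathbb P$ is still $\aleph_3$-c.c. in $V^{\mathbb S}$. No ω₁-sequences are added overall, so again cofinalities are preserved. Finally, N(μ⁺) follows from (†). ∎

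*Proof of Theorem 1.* If MM ∈ Σ, use $V$. Otherwise, let κ be the least cardinal $\ge\omega_2$ that exceeds every $\ell_i$ with SCFA↾νᵢ ∉ Σ. Define λ in the same way from SubPFA. Since Σ is closed under the arrows, $\kappa\le\lambda$.

In the resulting model $W$, MM fails and the levels of SCFA and SubPFA have the prescribed truth values. Also PFA, MA⁺ and N(ω₁) hold there. By Lemma 3.4, the failures persist in each of the following extensions.

*Case 1: PFA ∈ Σ.* All the statements N(ℓ) lie in Σ. Use $W$ if MA⁺ ∈ Σ, and otherwise apply Lemma 4.2.

*Case 2: PFA ∉ Σ and N(ω₁) ∈ Σ.* No level of SubPFA lies in Σ. Apply Lemma 4.1, and then Lemma 4.2 if MA⁺ ∉ Σ. The approachability property persists, so PFA and all levels of SubPFA fail.

*Case 3: N(ω₁) ∉ Σ.* Then Σ contains neither PFA, nor MA⁺, nor any level of SubPFA. Let μ be the largest member of $\{\omega_1,\ell_0,\dots,\ell_n\}$ with N(μ) ∉ Σ. Closure under the arrows gives $\mu<\kappa$. Apply Lemma 4.3. The $\square_\mu$-sequence refutes PFA, MA⁺ and N(ℓ) for $\ell\le\mu$, while N(ℓ) holds for $\ell>\mu$. ∎

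## 5. Proof of Theorem 3

We use a closed game, of the kind familiar from Namba combinatorics, to turn an arbitrary witness σ′ into one satisfying the hull condition. The key step is to code the opponent's strategies into the predicate of $N$ before applying the hypothesis on $\mathbb Q$.

Put $\delta=|\mathbb Q|+\nu$. Let $\varepsilon>\delta$ be a strong limit cardinal with $\mathbb Q\in H_\varepsilon$, large enough to serve as θ in the definition for $\mathbb Q$. Then $|H_\varepsilon|=\varepsilon$. The lottery sum $\{1\}\cup(\varepsilon\times\mathbb Q)$ has density ε, and both $\mathbb Q$ and ε are definable from it.

Fix a θ-frame $\sigma:\bar N\prec N$ for the lottery sum, with θ large. The given generic filter, or the given condition, selects a copy $\xi\in\operatorname{ran}\sigma$ of $\mathbb Q$. For the top condition take $\xi=0$. Enlarge the parameter $s$ so that it codes $\mathbb Q,\nu,\theta,\varepsilon,\delta,\xi$, any given condition, and a surjection $\delta\to\mathbb Q$.

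It suffices to find a witness for $\mathbb Q$ that agrees with σ at $\bar s$ and satisfies the hull condition with $d=\varepsilon$.

**Step 1: reduction.** We have
$$\mathrm{Hull}^N(\varepsilon\cup\operatorname{ran}\sigma)=\{\sigma(f)(\alpha):f\in\bar N,\ \operatorname{dom}f=\bar\varepsilon,\ \alpha<\varepsilon\}.$$
This hull includes $H_\varepsilon\cup\{\varepsilon\}$. Replace $N$ by the transitive collapse of the hull, and at the end compose with the inverse of the collapse.

We may thus assume that the hull is all of $N$, and σ is still an ε-frame. We seek a witness σ′ with $\mathrm{Hull}^N(\varepsilon\cup\operatorname{ran}\sigma')=N$.

**Step 2: an ultrapower.** Let $\mathcal L=L_\gamma(\bar N)$ witness fullness. By regularity, $\bar N$ contains every subset of $\bar\varepsilon^{\,k}$, and every function $\bar\varepsilon\to\bar N$, that lies in $\mathcal L$.

Form the ultrapower $\mathcal M$ of $\mathcal L$ by σ. Its elements are represented by pairs $(f,\alpha)$ with $f\in\mathcal L$, $\operatorname{dom}f=\bar\varepsilon$ and $\alpha<\varepsilon$. Membership is given by
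$$[f,\alpha]\in[f',\alpha']\iff(\alpha,\alpha')\in\sigma(\{(\eta,\eta'):f(\eta)\in f'(\eta')\}),$$
and equality is defined likewise. Since $\mathcal L$ satisfies Collection and has a definable well-order, Łoś's theorem holds. So there is a canonical elementary embedding $j:\mathcal L\to\mathcal M$.

The map $[f,\alpha]\mapsto\sigma(f)(\alpha)$ identifies $j(\bar N)$ with $N$, and then $j\restriction\bar N=\sigma$. The model $\mathcal M$ may be ill-founded, but $N$ lies in its well-founded part.

**Step 3: the games.** Let $G\subseteq\mathbb Q$ be generic over $V$, and form the generic extension $\mathcal M[G]$ as usual.

A *pattern* is a pair $t=(\Delta,b)\in V[G]$. Here Δ is a set of formulas in the language of $N$ with variables $v_0,v_1,\dots$, and $b$ is a partial function $\omega\to\delta$. Patterns have nice names coded by subsets of $\delta\times\mathbb Q$. These names lie in $N$, so every pattern lies in $\mathcal M[G]$.

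In each round of the game $\mathcal G_t$, player I plays some $c\in N$. Player II then properly extends her current finite sequence $\vec y$ of elements of $N$, which is initially empty. She must obey two rules:

- $y_0=s$, $y_m=b(m)$ whenever both are defined, and $N\models\varphi(\vec y)$ for every $\varphi\in\Delta$ all of whose free variables have been assigned;
- $c\in y_m$ for some entry $y_m$ with $N\models|y_m|\le\varepsilon$.

Player II wins if she obeys the rules forever.

Define ranks of positions with I to move. A position at which II has broken a rule has rank 0. Any other position has rank at most η if I has a move after which all replies lead to rank less than η. At a position of positive rank, let $\Sigma_t$ choose the $<_N$-least move witnessing that rank.

If the initial position is ranked, $\Sigma_t$ wins for I. Otherwise II wins by keeping the position unranked.

*At every position that is ranked in $V[G]$, the model $\mathcal M[G]$ computes the rank and $\Sigma_t$ correctly.* It is an ω-model, so it computes the rules correctly. Let $o$ be the order type of its well-founded ordinals. By induction on $\eta<o$, it computes correctly the set of positions of rank at most η.

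If some position had rank at least $o$, then some position would have rank exactly $o$. After I's optimal move there, the ranks of the replies would all be below $o$ and cofinal in $o$. By Replacement, their supremum exists in $\mathcal M[G]$. It would be a well-founded ordinal of that model of type $o$, which is impossible. This proves the claim.

**Step 4: coding the strategies.** In $\mathcal M$, define $F(\vec y)$ for $\vec y\in N^{<\omega}$ as follows. Consider all triples $(q,\dot t,l)$, where $q\in\mathbb Q$, $\dot t$ is a nice name for a pattern, and $l$ is a finite increasing sequence of lengths at most $|\vec y|$. Put $c$ into $F(\vec y)$ if, for some such triple, $q$ forces:

> When I follows $\Sigma_{\dot t}$ and II plays the initial segments of $\vec y$ with lengths $l$, the next move of I is defined and equals $c$.

Each triple contributes at most one element, and there are at most $2^\delta<\varepsilon$ triples.

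The same definition in $\mathcal L$ gives $\bar F$ with $j(\bar F)=F$. By regularity, each $\bar F(\vec x)$ belongs to $\bar N$ and has size at most $\bar\varepsilon$ there.

Let $\bar N'$ have the universe of $\bar N$ and the predicate
$$\bar A'=(\{0\}\times\bar A)\cup(\{1\}\times\bar F).$$
Put $N'=j(\bar N')$. We check that $\sigma:\bar N'\prec N'$ is an ε-frame.

Regularity gives $\bar N'\models\mathrm{ZFC}^-$. The inner model $L_{\bar\tau}[\bar A']$ of $\bar N'$ computes every $L_\eta[\bar A]$ for $\eta<\bar\tau$, so it is the whole universe. By elementarity $N'$ has the required form too. Likewise $L_\gamma(\bar N')=\mathcal L$, so $\bar N'$ is full.

Apply the hypothesis on $\mathbb Q$ to this frame, with parameter $s$ and the given filter or condition. We obtain a condition $q$. For any generic $G\ni q$, there is a witness $\sigma_0:\bar N'\prec N'$ in $V[G]$. In particular,
$$\sigma_0(\bar F(\vec x))=F(\sigma_0(\vec x))\quad\text{for all }\vec x\in\bar N^{<\omega}.$$

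**Step 5: the new witness.** Enumerate $\bar N=\{x_m:m<\omega\}$ with $x_0=\bar s$. Let Δ be the set of formulas true of $\langle x_m\rangle$ in $\bar N$. Put $b(m)=\sigma_0(x_m)$ whenever $x_m\in\bar\delta$, and let $t=(\Delta,b)$.

Suppose the initial position of $\mathcal G_t$ is ranked. Let II play initial segments of $\langle\sigma_0(x_m)\rangle$ against $\Sigma_t$. When her current sequence is $\sigma_0(\vec x)$, Step 3 and the forcing theorem show that I's next move lies in
$$F(\sigma_0(\vec x))=\sigma_0(\bar F(\vec x)).$$
This set is some $\sigma_0(x_m)$, and it has size at most ε in $N$. So II obeys both rules by extending her sequence past $m$. She survives forever, a contradiction.

Hence II has a winning strategy. Let I play $\sigma(x_0),\sigma(x_1),\dots$ against it. Let $\langle y_m:m<\omega\rangle$ be the resulting sequence, and put $\sigma'(x_m)=y_m$.

By the first rule, σ′ is elementary and agrees with $\sigma_0$ on $\bar\delta\cup\{\bar s\}$. It therefore agrees with $\sigma_0$ on $\bar\nu$ and on $\bar{\mathbb Q}$. So σ′ is again a witness.

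By the second rule, every element of $\operatorname{ran}\sigma$ belongs to a set in $\operatorname{ran}\sigma'$ of $N$-size at most ε. Thus $\mathrm{Hull}^N(\varepsilon\cup\operatorname{ran}\sigma')$ includes $\varepsilon\cup\operatorname{ran}\sigma$, and so it equals $N$. This is the hull condition.

Finally, the lottery sum has the same generic extensions as $\mathbb Q$, and its forcing axiom is equivalent to FA($\mathbb Q$). ∎

## 6. Proof of Theorem 4

We treat both standard forms of Namba forcing. Conditions are subtrees of $\omega_2^{<\omega}$. In the Laver form, every node extending the trunk has $\aleph_2$ immediate successors. In the Miller form, every node has an extension with $\aleph_2$ immediate successors.

### The poset

Assume MM⁺⁺. Let $Z=\omega_1\times\omega_3$, and write $i(\zeta)$ for the first coordinate of $\zeta\in Z$. A condition of $\mathbb K$ consists of:

- an ordinal $\alpha<\omega_2$ and a set $s\in[Z]^{\le\aleph_1}$;
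- sets $E_\zeta\subseteq\alpha$ for $\zeta\in s$;
- functions $h_\delta:\delta\to\omega_1$ for all $\delta\le\alpha$ of cofinality ω.

For all such ζ and δ we require:
$$h_\delta(\beta)\ge i(\zeta)\quad\text{for all but boundedly many }\beta\in E_\zeta\cap\delta.\tag{$**$}$$
Here "boundedly many" means bounded in δ.

Put $q\le p$ if $\alpha^q\ge\alpha^p$, $s^q\supseteq s^p$, the functions $h^p_\delta$ are kept, and:

- $E^q_\zeta\cap\alpha^p=E^p_\zeta$ for $\zeta\in s^p$;
- each $\beta\in[\alpha^p,\alpha^q)$ belongs to $E^q_\zeta$ for only finitely many $\zeta\in s^p$.

Both α and $s$ can be enlarged freely, by adding no points to the sets $E_\zeta$. The Δ-system argument of §3 shows that $\mathbb K$ is $\aleph_3$-c.c.

The poset $\mathbb K$ is σ-closed. Take the union of a decreasing sequence $\langle p_m\rangle$. If $\alpha=\sup_m\alpha^{p_m}$ is not attained, we must also define $h_\alpha$. For $\beta\in[\alpha^{p_m},\alpha^{p_{m+1}})$ put
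$$h_\alpha(\beta)=\max\bigl(\{0\}\cup\{i(\zeta):\zeta\in s^{p_m},\ \beta\in E_\zeta\}\bigr),$$
and put $h_\alpha(\beta)=0$ for $\beta<\alpha^{p_0}$. This satisfies $(**)$.

### SubPFA⁺⁺ survives

This part is in the spirit of [KY2, Theorem 1]. Let $\dot{\mathbb Q}$ name any SSP poset that keeps the cofinality of $\omega_2^V$ uncountable.

For a generic pair for $\mathbb K*\dot{\mathbb Q}*\mathrm{Col}(\omega_1,\omega_2^V)$, the ordinal $X\cap\omega_2$ has cofinality ω₁. No function $h_\delta$ is needed at that level, so the union of $g_0$ is a lower bound of $g_0$.

By Lemma 2.3, $\mathbb K$ adds no ω₁-sequences and forces FA⁺⁺($\dot{\mathbb Q}$). In the extension $2^{\aleph_0}=\aleph_2$, so ∞-subproper posets lie in $\mathcal P_{\omega_2}$ by Lemma 2.1. They are therefore among the posets just considered, and SubPFA⁺⁺ holds.

### The Namba axiom fails

**Claim.** In the extension, let $i<\omega_1$ and let $\mathcal B$ be a family of at most $\aleph_2$ unbounded subsets of ω₂. There is ζ with $i(\zeta)=i$ such that $E_\zeta\cap B$ is unbounded for all $B\in\mathcal B$.

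*Proof.* Take names $\dot B_\gamma$ ($\gamma<\omega_2$) for these sets, each forced to be unbounded. For all γ and β, fix a maximal antichain deciding "$\beta\in\dot B_\gamma$". By the chain condition, some ζ with $i(\zeta)=i$ lies outside $s^r$ for every $r$ in these antichains.

Fix γ and a condition $p$ with $\zeta\in s^p$. Find $q\le p$ and $\beta\in[\alpha^p,\alpha^q)$ such that $q$ extends an antichain member $r$ forcing $\beta\in\dot B_\gamma$.

Add β to $E^q_\zeta$. The result is still a condition and still extends $p$. It also extends $r$, because $\zeta\notin s^r$. So it forces $\beta\in E_\zeta\cap\dot B_\gamma$. The claim follows by density. ∎

Work in the extension. For $i<\omega_1$, let $D_i$ be the set of Namba trees all of whose branches $f$ satisfy:

> $\delta=\sup\operatorname{ran}f$ is not attained, and $\sup h_\delta[\operatorname{ran}f]\ge i$.

Each $D_i$ is dense. Given a tree $T$, apply the claim to those of its successor sets that have size $\aleph_2$, obtaining ζ.

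Prune $T$ recursively. From each retained node, follow a single path to a node with $\aleph_2$ successors; in the Laver form no such path is needed above the trunk. At that node, retain just the successors in $E_\zeta$ that exceed all earlier entries.

The result is a condition of the same form. For each of its branches $f$, the supremum δ is not attained, and $E_\zeta\cap\operatorname{ran}f$ is cofinal in δ. By $(**)$, the pruned tree lies in $D_i$.

Suppose a filter meets every $D_i$ and contains trees with arbitrarily long trunks. The union $f$ of these trunks is a branch of every tree in the filter. With $\delta=\sup\operatorname{ran}f$, the countable set $h_\delta[\operatorname{ran}f]$ is then unbounded in ω₁. This is impossible, so the forcing axiom for Namba forcing fails. ∎
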